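\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sphere}{\mathbb{S}^3}
\newcommand{\pair}{(\sphere,V)}
\newcommand{\systemP}{\mathbf{P}}
\newcommand{\systemQ}{\mathbf{Q}}
\newcommand{\uniP}{\mathcal{P}}
\newcommand{\uniQ}{\mathcal{Q}}

\numberwithin{equation}{section}

\title{A short proof of unique decomposition of knotted handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellettini, Paolini and Wang proved that a $2$-indecomposable
handlebody-knot with $\partial$-irreducible exterior has, up to isotopy,
only one maximal system of decomposing spheres that cross the handlebody
in three parallel disks. We give a short proof of their theorem, together
with its sharper form in genus two. The case analysis of intersection arcs
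is replaced by one Euler characteristic count, which bounds how often an
essential surface must cross the boundary of such a disk.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The prime factors of a knot are determined by the knot, as Schubert
\cite{Schubert} showed. Suzuki \cite{Suzuki} and Motohashi
\cite{Motohashi} proved theorems of the same kind for spatial graphs. It is
a stronger demand that the splitting spheres themselves be determined. For
spheres crossing a knotted handlebody in \emph{two} parallel disks,
Ishii-Kishimoto-Ozawa \cite{IKO} and Koda-Ozawa \cite{KO} showed that a
maximal unnested family is determined up to isotopy and annulus moves.

For spheres crossing the handlebody in \emph{three} parallel disks,
Bellettini-Paolini-Wang \cite{BPW} obtained uniqueness up to isotopy alone,
and used it to study symmetry and chirality. Ozawa-Wang \cite{OW} later
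classified the essential annuli in the exteriors of genus two
handlebody-knots with a $\partial$-incompressible three-punctured
decomposing sphere. The purpose of this paper is to give a short proof of
the uniqueness theorem of \cite{BPW}.

\subsection*{Preliminaries}
Let $\pair$ be a \emph{handlebody-knot} of genus $g$, that is, a genus $g$
handlebody $V$ embedded in the $3$-sphere. We write
$E:=\overline{\sphere-V}$ for its exterior and $\Sigma:=\partial V$.

The terminology is that of \cite{IKO,BPW}. Suppose a $2$-sphere meets $V$
in $n$ disjoint disks. Its intersection with $E$ is an
\emph{$n$-decomposing surface} if it is incompressible and not
boundary-parallel; it may be $\partial$-compressible. Such a surface is a
\emph{$P_n$-surface} if its $n$ boundary curves are mutually parallel in
$\Sigma$. We call $\pair$ \emph{$n$-decomposable} (resp.\
\emph{$P_n$-decomposable}) if $E$ contains an $n$-decomposing surface
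(resp.\ a $P_n$-surface), and \emph{$n$-indecomposable} (resp.\
\emph{$P_n$-indecomposable}) if it does not. A \emph{$P_3$-system} is a
collection of $P_3$-surfaces that are pairwise disjoint and pairwise
non-parallel. It is \emph{maximal} if no surface can be added to it.

\subsection*{Main Results}
The following is \cite[Theorems 1.1 and 2.6]{BPW}, including the
refinement stated there for genus two.

\begin{theorem}[Theorem \ref{teo:uniqueness}]\label{intro:uniqueness}
Let $\pair$ be $P_3$-decomposable, and suppose one of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{hyp:general} $\pair$ is $2$-indecomposable and $E$ is
$\partial$-irreducible;
\item\label{hyp:two} $g=2$ and $\pair$ is $P_2$-indecomposable.
\end{enumerate}
Then $\pair$ has a maximal $P_3$-system, and it is unique up to isotopy.
\end{theorem}

The difficulty is to show that the boundaries of two $P_3$-surfaces $P,Q$
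can be made disjoint. In \cite[Lemmas 2.2 and 2.3]{BPW} this is done by
sorting the arcs of $P\cap Q$ into types, excluding outermost, adjacent,
parallel and separating arcs of various types, and then going through six
labeling patterns. We derive it instead from an inequality, in which $i$
denotes the geometric intersection number in $\Sigma$.

\begin{theorem}[Theorem \ref{teo:inequality}]\label{intro:inequality}
Suppose $E$ is $\partial$-irreducible and $C$ is a boundary curve of a
$P_3$-surface. Then every connected essential surface $S\subset E$ with
non-empty boundary satisfies $i(\partial S,C)\leq -2\chi(S)$.
\end{theorem}

The inequality rests on one observation. Joining $P$ to either of the two
annuli between its boundary curves gives a once-punctured torus, and this
torus cannot be compressed. Hence, when $S$ is cut along $P$, every disk
piece has to run outside the two annuli, which leaves too few disk pieces
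unless $i(\partial S,C)$ is small. For an essential $P_3$-surface $Q$ the
inequality says that $i(\partial Q,C)$, a multiple of $3$, is at most $2$.
If $Q$ is not essential, we apply the inequality to an annulus obtained
from $Q$ by one $\partial$-compression. The same count shows that $E$ is
$\partial$-irreducible in genus two, a fact due to
\cite[Corollary 3.6]{BPW}.

Counting the faces of an intersection pattern is a classical technique; see
Scharlemann \cite{Scharlemann}, Gordon-Luecke \cite{GL} and, for boundary
of higher genus, Scharlemann-Wu \cite{SW}. The disks we exclude are
Scharlemann cycles in the language of that theory. The removal of circles
in Lemma \ref{lm:systems} is the argument of \cite[Lemma 2.5]{BPW}, which
we write out in full. No result of \cite{BPW} is assumed.

There is also a link with handle additions, because attaching a $2$-handle
to $E$ along $C$ gives a reducible manifold. Guo \cite{Guo} recently
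proved, using a bound of Qiu-Zhang and sutured manifold theory, that two
separating reducing slopes on a simple $3$-manifold can be made disjoint.
This implies our Lemma \ref{lm:slopes} when $E$ has no essential annuli or
tori. Theorem \ref{intro:uniqueness} allows such surfaces, and we do not
use Guo's result.

\subsection*{Conventions}
Everything is piecewise linear, surfaces are compact and orientable, and
intersections are transverse. Surfaces in $E$ are properly embedded, apart
from the explicitly described subsurfaces and compressing disks. We write
$|X|$ for the number of components of $X$. A circle or proper arc in a
surface is \emph{inessential} if it cuts off a disk, and \emph{essential}
otherwise. A proper disk in $E$ is \emph{essential} if its boundary is
essential in $\Sigma$. The term \emph{essential surface} is reserved for
incompressible, $\partial$-incompressible surfaces other than disks.

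The manifold $E$ is irreducible by Alexander's theorem, and its
incompressible surfaces are $\pi_1$-injective by the loop theorem. We also
use four standard facts.
\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item\label{f:bigon} A \emph{bigon} of two systems of disjoint essential
curves in $\Sigma$ is a disk bounded by one arc from each system. If there
is a bigon, an isotopy across an innermost one removes two intersection
points. If there is none, any two of the curves realize their geometric
intersection number \cite[Proposition 1.7]{FM}.
\item\label{f:circle} Let $S,S'\subset E$ be incompressible surfaces or
disks, with no closed components. If a circle of $S\cap S'$ is inessential
in $S$ or in $S'$, then an isotopy of $S$ fixing $\partial S$ decreases
$|S\cap S'|$. This is the usual innermost disk argument.
\item\label{f:product} If $P$ is a pair of pants, then an incompressible
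pair of pants in $P\times[0,1]$ with boundary in $\partial P\times(0,1)$ is
parallel to both $P\times 0$ and $P\times 1$
\cite[Proposition 3.1 and Corollary 3.2]{Waldhausen}.
\item\label{f:finite} Given $b$, there is a bound on the number of
disjoint, pairwise non-parallel incompressible surfaces in $E$ that have
first Betti number less than $b$ and are not boundary-parallel disks or
annuli \cite{FF}. This is needed only for the existence of a maximal
system.
\end{enumerate}

\section{Unique decomposition theorem}\label{sec:uniqueness}

\subsection{Face count}\label{subsec:count}
Fix a $P_3$-surface $P$. Its boundary curves are non-contractible in $E$.
Denote them by $C_-,C,C_+$, with $C$ the middle one. Let
$A_\pm\subset\Sigma$ be the annulus between $C$ and $C_\pm$, and let $F$ be
the closure of $\Sigma-(A_+\cup A_-)$.

Being part of a sphere, $P$ cuts $E$ into two pieces $E_+,E_-$, which we
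name so that $A_\pm\subset E_\pm$. The part of $F$ adjacent to $C_\pm$ then
lies in $E_\mp$. Therefore $C$ separates $\Sigma$, and $F$ has two
components, each of positive genus and with connected boundary. Finally,
\[
T_\pm:=P\cup A_\pm\subset\partial E_\pm
\]
is a once-punctured torus with boundary $C_\mp$.

\begin{lemma}\label{lm:torus}
Let $T\subset E$ be a once-punctured torus, not necessarily proper, with
$\partial T$ non-contractible in $E$. Then every essential circle
$c\subset T$ is non-contractible in $E$.
\end{lemma}
\begin{proof}
Either $c$ is parallel to $\partial T$, or $c$ is non-separating and
$\partial T$ is homotopic to the commutator of $c$ with a dual curve. In
both cases, if $c$ were contractible in $E$, so would be $\partial T$.
\end{proof}

Call a surface $S\subset E$ \emph{tight} if every component of $S\cap P$ is
essential in $P$ and every arc of $\partial S\cap A_\pm$ is essential in
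$A_\pm$.

\begin{lemma}\label{lm:count}
If $S$ is connected and tight, and $n:=|\partial S\cap C|>0$, then
$n\leq-2\chi(S)$.
\end{lemma}
\begin{proof}
By tightness, $\partial S$ meets each of $C_-,C,C_+$ in $n$ points. Thus
$S\cap P$ contains $3n/2$ arcs, and $\partial S\cap F$ contains $n$ arcs.
Cut $S$ along $S\cap P$ and call the pieces \emph{faces}. Each face meets
$P$ and lies in $E_+$ or $E_-$, and the Euler characteristics of the faces
add up to $\chi(S)+3n/2$.

We claim that every disk face contains one of the $n$ arcs of
$\partial S\cap F$. If a disk face $R\subset E_\pm$ contains none, then
$\partial R\subset T_\pm$, so $\partial R$ bounds a disk $D\subset T_\pm$
by Lemma \ref{lm:torus}. The curves $C,C_\pm$ are non-contractible, so they
meet $D$ only in arcs. If there are no such arcs, then $\partial R$ is an
inessential circle in $P$. Otherwise an outermost arc cuts off from $D$ a
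disk lying in $P$ or in $A_\pm$, so an arc of $\partial R$ is inessential
in $P$ or in $A_\pm$. Both conclusions contradict tightness.

Hence at most $n$ faces are disks. The other faces have $\chi\leq0$, so
\[
\chi(S)+\tfrac{3}{2}n\leq n.\qedhere
\]
\end{proof}

\subsection{Boundary curves}\label{subsec:curves}
We keep the notation of Section \ref{subsec:count}. The \emph{complexity}
of a surface $S\subset E$ is the pair
$(|\partial S\cap\partial P|,|S\cap P|)$, ordered lexicographically.

\begin{theorem}\label{teo:inequality}
If $E$ is $\partial$-irreducible, then every connected essential surface
$S\subset E$ with non-empty boundary satisfies
$i(\partial S,C)\leq-2\chi(S)$.
\end{theorem}
\begin{proof}
Isotope $S$ to have least complexity. Since $\chi(S)\leq0$, it suffices by
Lemma \ref{lm:count} to show that $S$ is tight. By \ref{f:bigon},
$\partial S$ and $\partial P$ have no bigon, so the arcs of
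$\partial S\cap A_\pm$ are essential. By \ref{f:circle}, the circles of
$S\cap P$ are essential in $P$.

Suppose some arc of $S\cap P$ is inessential in $P$. An outermost such arc
$\alpha$ cuts off a disk $\Delta\subset P$ with $\Delta\cap S=\alpha$. As
$S$ is $\partial$-incompressible, $\alpha$ also cuts off a disk
$\Delta'\subset S$. By $\partial$-irreducibility, the boundary of the
proper disk $\Delta\cup\Delta'$ bounds a disk in $\Sigma$. That disk is a
bigon of $\partial S$ and $\partial P$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:genus_two}
If $g=2$, then $E$ is $\partial$-irreducible.
\end{lemma}
\begin{proof}
Suppose not, and let $D$ have least complexity among all essential disks in
$E$. Again there is no bigon, and no circle of $D\cap P$ is inessential in
$P$. If an arc of $D\cap P$ is inessential in $P$, take an outermost one.
It cuts off a disk $\Delta\subset P$ and divides $D$ into disks $D_1,D_2$.
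One of $D_1\cup\Delta$ and $D_2\cup\Delta$ is essential, and after a small
push it has smaller complexity than $D$. This is impossible, so $D$ is
tight.

Since $-2\chi(D)<0$, Lemma \ref{lm:count} shows that $\partial D$ misses
$C$, and hence all of $\partial P$. It can therefore be isotoped into a
component of $F$. For $g=2$ this component is a once-punctured torus
bounded by $C_+$ or $C_-$, contrary to Lemma \ref{lm:torus}.
\end{proof}

\begin{lemma}\label{lm:slopes}
If $E$ is $\partial$-irreducible and $C'$ is a boundary curve of a
$P_3$-surface $Q$, then $i(C',C)=0$.
\end{lemma}
\begin{proof}
If $Q$ is essential, Theorem \ref{teo:inequality} gives
$3\,i(C',C)\leq2$, and we are done.

Otherwise, $\partial$-compress $Q$ along a disk that meets $\Sigma$ in an
arc $\beta$. The result consists of one or two annuli, each bounded by an
untouched component of $\partial Q$ and a new curve. Consider a regular
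neighborhood in $\Sigma$ of the union of $\beta$ and the components of
$\partial Q$ that $\beta$ touches. It is a pair of pants, and each of its
boundary curves is isotopic to $C'$ or to a new curve. Three disjoint
curves isotopic to $C'$ cannot bound a pair of pants, since they cut
$\Sigma$ into two annuli and two surfaces with connected boundary. So one
of the new curves is not isotopic to $C'$. Let $B$ be the annulus
containing it.

The annulus $B$ is incompressible because $C'$ is non-contractible in $E$.
A $\partial$-compression would turn $B$ into a disk bounded by a band sum
of two non-isotopic essential curves. Such a band sum is essential in
$\Sigma$, and $E$ has no essential disk. Thus $B$ is essential, and Theorem
\ref{teo:inequality} gives
\[
i(C',C)\leq i(\partial B,C)\leq-2\chi(B)=0.\qedhere
\]
\end{proof}

\subsection{Uniqueness of decomposition}\label{subsec:systems}
From now on, $\pair$ is $P_3$-decomposable and satisfies \ref{hyp:general}
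or \ref{hyp:two} of Theorem \ref{intro:uniqueness}. In both cases $E$ is
$\partial$-irreducible, by Lemma \ref{lm:genus_two}. Let $\systemP$ and
$\systemQ$ be $P_3$-systems, and let $\uniP$ and $\uniQ$ be the unions of
their members.

\begin{lemma}\label{lm:systems}
The surface $\uniQ$ can be isotoped off $\uniP$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:slopes} and \ref{f:bigon}, we can isotope $\uniQ$ so that
$\partial\uniP\cap\partial\uniQ=\emptyset$. Subject to this condition,
minimize $|\uniP\cap\uniQ|$, and suppose the minimum is positive. By
\ref{f:circle}, every circle of $\uniP\cap\uniQ$ is essential in both
surfaces. As these are unions of pairs of pants, the circle cuts off an
annulus from each of them. Choose a circle $\alpha$ whose annulus
$B_P\subset\uniP$ meets $\uniQ$ only in $\alpha$, and let
$B_Q\subset\uniQ$ be its other annulus.

The union $B:=B_P\cup B_Q$ is an incompressible proper annulus whose
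boundary curves bound disjoint disks in $V$. These curves are essential and
separating in $\Sigma$, so they are parallel if $g=2$. Under either
hypothesis, then, $B$ is parallel into $\Sigma$ through a solid torus $W$.

Every component of $\uniQ-B_Q$ misses the frontier $B$ of $W$, and its
fundamental group is free of rank two and injects into $\pi_1(E)$. It
cannot lie in a solid torus, so it misses $W$. We may therefore push $B_Q$
across $W$ and slightly past $B_P$, changing $\uniQ$ only near $B_Q$. This
removes $\alpha$, creates no new intersection, and leaves the boundaries
disjoint, which contradicts minimality.
\end{proof}

\begin{theorem}\label{teo:uniqueness}
A maximal $P_3$-system exists. If $\systemP$ and $\systemQ$ are both
maximal, then an ambient isotopy of $\pair$ carries $\uniP$ onto $\uniQ$.
\end{theorem}
\begin{proof}
Existence follows from \ref{f:finite}. For uniqueness, we may assume
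$\uniP\cap\uniQ=\emptyset$ by Lemma \ref{lm:systems}. Since $\systemQ$ is
maximal, each $P\in\systemP$ cobounds a product region $R_P$ with some
$Q_P\in\systemQ$. No third member of $\systemP\cup\systemQ$ lies in $R_P$,
for by \ref{f:product} it would be parallel to another member of its own
system. Hence distinct regions $R_P,R_{P'}$ can meet only along a common
surface $Q_P=Q_{P'}$. This does not happen, because $R_P\cup R_{P'}$ would
then be a product region between $P$ and $P'$.

The regions are thus disjoint, and pushing across all of them carries
$\systemP$ to a subset of $\systemQ$. As $\systemP$ is maximal, this subset
is $\systemQ$ itself. Finally, isotopies of $E$ extend to $\pair$ over a
collar of $\Sigma$ in $V$.
\end{proof}

\end{document}
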